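\documentclass[12pt,oneside,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\kbf}{\mathbf{k}}
\newcommand{\kbar}{\overline{\mathbf{k}}}
\newcommand{\et}{\mathrm{\acute{e}t}}
\newcommand{\fs}{\mathrm{fs}}
\newcommand{\gp}{\mathrm{gp}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\id}{\mathrm{Id}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\cHom}{\mathcal{H}om}
\newcommand{\Spec}{\mathop{\mathrm{Spec}}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm{m}}}
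\newcommand{\Gml}{\mathbb{G}_{\mathrm{m,log}}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Mbf}{\mathbf{M}}
\newcommand{\qW}{q\text{-Weil}}
\newcommand{\LAV}{\mathrm{LAV}}
\newcommand{\AV}{\mathrm{AV}}
\newcommand{\Pos}{\mathrm{Pos}_{\Gamma}^{P}}

\begin{document}

\title{A short proof of the Honda-Tate theorem for log abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Zhang and Zhao classified the simple log abelian varieties, up to isogeny, over a log point with finite residue field and chart $\N^k$. We give a short proof of their classification. Over an arbitrary finite fs log point, we identify the isogeny category with the product of the isogeny category of abelian varieties and a category of rational Galois representations equipped with positive semi-definite operators. The classification is read off from this equivalence. Over the standard log point the operators are scalars, and only the Galois representation remains.
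\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

An abelian variety over a finite field $\kbf=\F_q$ is determined up to isogeny by the eigenvalues of its Frobenius endomorphism, and one knows which eigenvalues occur. To state this, let $\qW(w)$ be the set of Galois conjugacy classes $[\alpha]$ of algebraic integers all of whose complex conjugates have absolute value $q^{w/2}$. By Kronecker's theorem, $\qW(0)$ consists of the classes of roots of unity.

\begin{theorem}[Honda, Tate \cite{Honda,Tate}]\label{HT}
Taking an eigenvalue of Frobenius gives a bijection from the set of isogeny classes of simple abelian varieties over $\kbf$ onto $\qW(1)$.
\end{theorem}

Now let $S=(\Spec\kbf,M_S)$ be an fs log point, let $\Gamma=\Gal(\kbar/\kbf)$, and let $\gamma\in\Gamma$ be the $q$-th power map. By the work of Kajiwara, Kato and Nakayama \cite{KKN}, a log abelian variety $A$ over $S$ is given by a log 1-motive $[Y\to G_{\log}]$. Here $Y$ is a lattice with an action of $\Gamma$, and $G$ is an extension of an abelian variety $B$, the \emph{abelian part} of $A$, by a torus. Zhang and Zhao \cite{ZZ} extended Theorem \ref{HT} to this setting. The purpose of this article is to give a short proof of their main results, which are the next three theorems.

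\begin{theorem}[{\cite[Theorem 1.2]{ZZ}}; see \S\ref{subsec equivalence}]\label{main0}
Every log abelian variety over $S$ is isogenous to a product $A_1\times B$, where $A_1$ has no abelian part and $B$ is an abelian variety over $\kbf$. Both factors are unique up to isogeny.
\end{theorem}

For $k\geq1$, let $S_k$ be the log point defined by the chart $\N^k\to\kbf$ which sends every non-zero element to $0$. Thus $S_1$ is the standard log point.

\begin{theorem}[{\cite[Theorem 1.3]{ZZ}}; see \S\ref{sec standard}]\label{main1}
Put $\qW(0,2)=\{([\alpha],[q\alpha^{-1}])\mid[\alpha]\in\qW(0)\}$. There is a bijection
\[
\{\text{simple log abelian varieties over }S_1\}/\text{isogeny}\xrightarrow{\ \simeq\ }\qW(0,2)\sqcup\qW(1).
\]
On abelian varieties it is the map of Theorem \ref{HT}. Every other simple log abelian variety has no abelian part, and is sent to $([\alpha],[q\alpha^{-1}])$, where $\alpha$ is an eigenvalue of $\gamma$ on $Y$.
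\end{theorem}

For general $k$ we need some notation. Let $\zeta_r$ be a primitive $r$-th root of unity, and let $\gamma$ act on $K_r:=\Q(\zeta_r)$ as multiplication by $\zeta_r$. Call an algebraic number \emph{totally non-negative} if all its conjugates are real and $\geq0$. Following \cite{ZZ}, put
\[
T_{r,k}=\Big\{(t_1,\dots,t_k)\in K_r^k\ \Big|\ \text{each $t_i$ is totally non-negative and }\sum_it_i=1\Big\}.
\]
For $a\geq1$, let $T_{r,k}^{(a)}$ consist of the tuples $(N_1,\dots,N_k)\in\mathrm{Mat}_a(K_r)^k$ with sum $1$ for which some invertible rational matrix $\Lambda$ makes every $N_i^{\mathrm t}\Lambda$ symmetric and positive semi-definite. In this condition the $N_i$ are written as rational matrices by means of a $\Q$-basis of $K_r$. The group $\GL_a(K_r)$ acts on $T_{r,k}^{(a)}$ by simultaneous conjugation.

\begin{theorem}[{\cite[Theorem 1.4 and \S6]{ZZ}}; see \S\ref{sec general}]\label{main2}
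Let $S=S_k$.
\begin{enumerate}
\item The map of Theorem \ref{HT} extends to a bijection
\[
\left\{\begin{array}{c}\text{simple log abelian varieties over $S$}\\ \text{with $Y\otimes\Q$ zero or irreducible under $\Gamma$}\end{array}\right\}\Big/\text{isogeny}\xrightarrow{\ \simeq\ }\Big(\bigsqcup_{r>0}T_{r,k}\Big)\sqcup\qW(1),
\]
in which the sets $T_{r,k}$ parametrize the classes without abelian part.
\item The isogeny classes without abelian part and with $Y\otimes\Q\cong K_r^a$ are in bijection with $T_{r,k}^{(a)}/\GL_a(K_r)$. The class given by $(N_1,\dots,N_k)$ is simple if and only if no non-zero proper $K_r$-subspace of $K_r^a$ is stable under all the $N_i$. Each simple class without abelian part occurs for exactly one pair $(r,a)$.
\end{enumerate}
\end{theorem}

We deduce all three theorems from one equivalence of categories, valid for every $S$ (Theorem \ref{equivalence}). It sends $A$ to the pair $(B,Y\otimes\Q)$, where $Y\otimes\Q$ carries the action of $\Gamma$ and certain monodromy operators. Two observations lead to it. First, $G(\kbar)$ is a torsion group, so after tensoring with $\Q$ a map $Y\to G_{\log}$ is the same thing as its monodromy pairing. Second, one linear combination of the components of this pairing is perfect. It identifies the rational cocharacters of the torus with $Y\otimes\Q$, and so turns the other components into operators. A polarization then amounts to an inner product for which these operators are self-adjoint and positive semi-definite.

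The only earlier proof that we know is the one in \cite{ZZ}, and several ideas below come from it: the use of the finiteness of $\kbf$ to reduce to the monodromy pairing, the normalization of the components of the pairing by their sum, the positivity condition in its matrix form, and the use of the trace form. The positivity of monodromy pairings goes back to Grothendieck \cite{SGA7}. The splitting of $G$ up to isogeny is classical; see \cite[Corollary 2.13]{Brion}.

The simplification comes from tensoring with $\Q$ and normalizing at the outset, on morphisms as well as objects. In \cite{ZZ} one first splits off $B$, pulling back a polarization by duality. One then uses a chart to separate a log 1-motive into a classical and a logarithmic part, passes to a category of integral lattice pairings, and compares isogenies and simple objects across three categories. Finally one finds normal forms for lattice pairings and studies their equivariant polarizations through the inverse different. Here a single computation of $\Hom(A,A')\otimes\Q$ takes the place of the reductions and the normal forms. Simplicity is compared only once, and total non-negativity is just a statement about the eigenvalues of a semi-definite operator. No result of \cite{ZZ} is used. Besides Theorem \ref{HT}, we quote only the foundational facts recalled in \S\ref{sec review}, on which \cite{ZZ} also relies.

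\subsection*{Outline}
We recall log 1-motives and log abelian varieties in \S\ref{sec review}, and construct the monodromy operators in \S\ref{sec modules}. The equivalence is proved in \S\ref{sec finite}, where we also determine the simple objects. We specialize to $S_1$ in \S\ref{sec standard} and to $S_k$ in \S\ref{sec general}. As a by-product, Corollary \ref{rank two} lists all simple classes over $S_2$ in terms of algebraic numbers.

\subsection*{Notations}
For an abelian group $H$ we put $H_\Q=H\otimes\Q$ and $H^\vee=\Hom(H,\Z)$. Actions of $\Gamma$ are continuous for the discrete topology. A \emph{lattice} is a free $\Z$-module of finite rank with an action of $\Gamma$; we also regard it as an \'etale group scheme over $\kbf$. An \emph{inner product} is a positive definite symmetric bilinear form with values in $\Q$.

\section{Review of log abelian varieties over a log point}\label{sec review}

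Throughout, $S=(\Spec\kbf,M_S)$ is an fs log point with $\kbf=\F_q$, and $\bar s=\Spec\kbar$. We do not assume that $S$ has a global chart. The monoid
\[
P:=M_{S,\bar s}/\kbar^\times
\]
is sharp and fs, and we write it additively. The group $\Gamma$ acts on it through a finite quotient. For $S=S_k$ we have $P=\N^k$ with the trivial action.

\subsection{Log 1-motives}
The definitions in this subsection are from \cite[\S2]{KKN}. Sheaves are taken on the classical \'etale site $(\fs/S)_{\et}$ of fs log schemes over $S$, and $\Gml$ is the sheaf $U\mapsto H^0(U,M_U^{\gp})$.

Let $G$ be an extension of an abelian variety $B$ by a torus $T$ over $\kbf$, and let $X$ be the character lattice of $T$. Pushing out $G$ along $T\to T_{\log}:=\cHom(X,\Gml)$ gives a sheaf $G_{\log}$, which is an extension of $\cHom(X,\Gml/\Gm)$ by $G$. Its stalk at $\bar s$ therefore sits in an exact sequence of $\Gamma$-modules
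\begin{equation}\label{stalk}
0\to G(\kbar)\to G_{\log,\bar s}\to\Hom(X,P^{\gp})\to0.
\end{equation}
A \emph{log 1-motive} is a complex $\Mbf=[Y\xrightarrow{u}G_{\log}]$ with $Y$ a lattice. By \eqref{stalk}, $u$ induces an equivariant pairing
\[
\langle-,-\rangle\colon Y\times X\to P^{\gp},
\]
the \emph{monodromy pairing}. We extend it $\Q$-bilinearly when needed.

The dual $\Mbf^*=[X\to G^*_{\log}]$ has torus $\cHom(Y,\Gm)$, and its monodromy pairing is the transpose of that of $\Mbf$. If $B=0$, then $u$ is an equivariant pairing $u\colon Y\times X\to M_{S,\bar s}^{\gp}$, and $\Mbf^*$ is given by the transpose of $u$. A \emph{polarization} is a morphism $\Mbf\to\Mbf^*$ with the following properties: it induces a polarization of $B$; its lattice component $\lambda\colon Y\to X$ is injective with finite cokernel; its torus component is dual to $\lambda$; and $\langle y,\lambda y\rangle\in P\setminus\{0\}$ for $y\neq0$. One calls $\Mbf$ \emph{pointwise polarizable} if it has a polarization over $\bar s$.

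\begin{lemma}\label{polarization}
If $\Mbf$ is pointwise polarizable, then there is a $\Z$-linear map $\lambda\colon Y\to X$, not necessarily equivariant, such that
\begin{equation}\label{pol}
\mathrm{rk}\,Y=\mathrm{rk}\,X,\qquad\langle y,\lambda y'\rangle=\langle y',\lambda y\rangle,\qquad\langle y,\lambda y\rangle\in P\setminus\{0\}\ \text{ for }y\neq0.
\end{equation}
The converse holds if $B=0$.
\end{lemma}

\begin{proof}
The lattice component of a polarization satisfies \eqref{pol}; the symmetry expresses that a morphism respects monodromy pairings. Conversely, suppose that $B=0$ and \eqref{pol} holds. The bilinear map $u(y,\lambda y')u(y',\lambda y)^{-1}$ takes values in the torsion group $\kbar^\times$, so some $n>0$ kills it. Then $u(y,n\lambda y')$ is symmetric. Hence $n\lambda$ and its dual form a morphism $\Mbf\to\Mbf^*$ over $\bar s$, and this is a polarization.
\end{proof}

\subsection{Log abelian varieties}
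Over a log point, the \emph{log abelian varieties} are the sheaves $A=G_{\log}^{(Y)}/Y$ attached to pointwise polarizable log 1-motives \cite[Definition 3.3, Theorem 4.6]{KKN}. All we need to know about $G_{\log}^{(Y)}$ is that it is a subgroup sheaf of $G_{\log}$ which contains $G$ and $u(Y)$ and is functorial in $\Mbf$. The letters $Y,G,T,X,B,u$ will denote the data of $A$, and primed letters the data of $A'$.

Log abelian varieties are sheaves for the Kummer log flat topology \cite[Theorem 2.1]{Zhao}. An \emph{isogeny} is a homomorphism which is surjective in that topology and whose kernel is a finite Kummer log flat group log scheme. A non-zero $A$ is \emph{simple} if every non-zero injective homomorphism $A'\to A$ of log abelian varieties is an isomorphism \cite[Definitions 3.1, 3.2]{Zhao}.

\begin{theorem}\label{foundations}
Let $A$ and $A'$ be log abelian varieties over $S$.
\begin{enumerate}
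\item \textup{(\cite[Proposition 2.5, Theorem 3.4]{KKN})} Homomorphisms $A\to A'$ correspond bijectively to pairs $(f,g)\in\Hom_\Gamma(Y,Y')\oplus\Hom_{\kbf}(G,G')$ such that $u'\circ f=g_{\log}\circ u$.
\item \textup{(\cite[Proposition 3.3]{Zhao})} The homomorphism $(f,g)$ is an isogeny if and only if $f_\Q$ is bijective and $g$ is an isogeny.
\end{enumerate}
\end{theorem}

Both sides of (2) may be tested after a finite extension of $\kbf$, so it does not matter there whether $S$ has a global chart.

\section{Monodromy modules}\label{sec modules}

Put $W=\Hom(P^{\gp},\Q)$, and let $W^+\subset W$ be the cone of linear forms which are non-negative on $P$. As $P$ is fine and saturated,
\begin{equation}\label{cone}
P=\{p\in P^{\gp}\mid w(p)\geq0\text{ for all }w\in W^+\}.
\end{equation}
As $P$ is sharp, some $e\in W$ is strictly positive on $P\setminus\{0\}$. After summing over its orbit we may take $e$ to be $\Gamma$-invariant, and we fix such an $e$. For $S=S_k$ we take the sum $e=e_1+\dots+e_k$ of the coordinate forms.

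\begin{definition}
A \emph{monodromy module} is a finite-dimensional rational representation $V$ of $\Gamma$ together with an equivariant linear map
\[
W\to\End_\Q(V),\quad w\mapsto N_w,\qquad\text{such that }N_e=\id.
\]
Morphisms are the linear maps which commute with $\Gamma$ and with all $N_w$. We call $V$ \emph{positive} if it admits an inner product for which $N_w$ is self-adjoint for all $w\in W$ and positive semi-definite for all $w\in W^+$. We denote the category of positive monodromy modules by $\Pos$.
\end{definition}

The inner product is not part of the data, and it need not be $\Gamma$-invariant. By restricting it, we see that a submodule of a positive module is positive.

Let $A$ be a log abelian variety over $S$, and put $V=Y_\Q$. For $w\in W$ define
\[
\nu_w\colon V\to X^\vee_\Q,\qquad\nu_w(y)(x)=w(\langle y,x\rangle).
\]

\begin{lemma}\label{module of A}
The map $\nu_e$ is an isomorphism of representations of $\Gamma$, and the operators $N_w:=\nu_e^{-1}\nu_w$ make $V$ a positive monodromy module.
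\end{lemma}

\begin{proof}
Choose $\lambda$ as in \eqref{pol}. Then
\begin{equation}\label{inner}
(y,y'):=\nu_e(y)(\lambda y')=e(\langle y,\lambda y'\rangle)
\end{equation}
is an inner product on $V$. So $\nu_e$ is injective, and it is bijective because the ranks agree. The equivariance of $\nu_e$ and of $w\mapsto N_w$ follows from $\gamma\nu_w\gamma^{-1}=\nu_{\gamma w}$ and $\gamma e=e$. Finally, $(N_wy,y')=w(\langle y,\lambda y'\rangle)$ is symmetric, and it is positive semi-definite for $w\in W^+$.
\end{proof}

\section{The isogeny category over a finite log point}\label{sec finite}

\subsection{The equivalence}\label{subsec equivalence}
We first compute the groups of homomorphisms that enter Theorem \ref{foundations} (1).

\begin{lemma}\label{homs}
Let $G,G'$ be semi-abelian varieties over $\kbf$, and let $Y$ be a lattice.
\begin{enumerate}
\item There is a homomorphism $j\colon B\to G$ whose composite with $G\to B$ is an isogeny. Passing to abelian parts and cocharacters gives an isomorphism
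\[
\Hom(G,G')_\Q\xrightarrow{\simeq}\Hom(B,B')_\Q\oplus\Hom_\Gamma(X^\vee_\Q,X'^\vee_\Q).
\]
\item Passing to the monodromy pairing gives an isomorphism
\[
\Hom(Y,G_{\log})_\Q\xrightarrow{\simeq}\Hom_\Gamma(Y\otimes X,P^{\gp})_\Q.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\pi$ denote the Frobenius endomorphism, and choose $m>0$ such that $T$ splits over $\F_{q^m}$. Then $\pi_G^m-q^m$ kills $T$, so it factors through a map $j\colon B\to G$. The induced endomorphism of $B$ is $\pi_B^m-q^m$. It is an isogeny, since the eigenvalues of $\pi_B$ have absolute value $q^{1/2}$. Thus $j$ gives an isogeny $T\times B\to G$, and likewise for $G'$. The formula follows, because isogenies become invertible after tensoring with $\Q$ and there are no non-zero homomorphisms, in either direction, between a torus and an abelian variety.

(2) Since $Y$ is \'etale, $\Hom(Y,G_{\log})$ is the kernel of $\gamma-1$ on $Y^\vee\otimes G_{\log,\bar s}$. Tensoring with $\Q$ preserves kernels, and it kills the torsion group $G(\kbar)$ in \eqref{stalk}.
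\end{proof}

Let $\LAV_\Q$ be the category of log abelian varieties over $S$, and $\AV_\Q$ that of abelian varieties over $\kbf$, with the groups of homomorphisms tensored with $\Q$.

\begin{theorem}\label{equivalence}
The assignment $A\mapsto(B,V)$, with $V$ as in Lemma \ref{module of A}, is an equivalence of categories
\[
\Theta\colon\LAV_\Q\xrightarrow{\ \simeq\ }\AV_\Q\times\Pos.
\]
A homomorphism is an isogeny if and only if $\Theta$ takes it to an isomorphism. In particular, $A$ is isogenous to $A'$ if and only if $\Theta(A)\cong\Theta(A')$.
\end{theorem}

\begin{proof}
By Theorem \ref{foundations} (1), $\Hom(A,A')$ is the kernel of
\[
\Hom_\Gamma(Y,Y')\oplus\Hom(G,G')\to\Hom(Y,G'_{\log}),\qquad(f,g)\mapsto u'f-g_{\log}u.
\]
Tensor with $\Q$ and apply Lemma \ref{homs}. We find that an element of $\Hom(A,A')_\Q$ consists of an arbitrary $g_{\ab}\in\Hom(B,B')_\Q$ and of equivariant maps $f\colon V\to V'$ and $h\colon X^\vee_\Q\to X'^\vee_\Q$ with
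\[
\nu'_wf=h\nu_w\qquad\text{for all }w\in W.
\]
The equation for $w=e$ says that $h=\nu'_ef\nu_e^{-1}$, and the others then say that $N'_wf=fN_w$. Therefore $\Theta$ is a fully faithful functor. By Theorem \ref{foundations} (2), a homomorphism is an isogeny exactly when $g_{\ab}$, $f$ and $h$ are invertible over $\Q$. As $h$ is invertible whenever $f$ is, the assertions about isogenies follow.

It remains to prove essential surjectivity. An abelian variety $B$ has image $(B,0)$, and $\Theta$ preserves products, so it suffices to realize $(0,V)$ for $V\in\Pos$. Choose a $\Gamma$-stable lattice $Y$ of full rank in $V$, and let $T$ be the torus with character lattice $X=Y^\vee$. By Lemma \ref{homs} (2), for some $n>0$ there is a map $u\colon Y\to T_{\log}$ whose monodromy pairing is given by
\[
w(\langle y,x\rangle)=n\,x(N_wy)\qquad\text{for all }w\in W.
\]
Take an inner product which shows that $V$ is positive, scale it to be integral on $Y$, and put $\lambda y'=(-,y')\in X$. Then $w(\langle y,\lambda y'\rangle)=n(N_wy,y')$. Hence $\langle y,\lambda y'\rangle$ is symmetric, and $\langle y,\lambda y\rangle\in P$ by \eqref{cone}. Taking $w=e$ shows that $\langle y,\lambda y\rangle\neq0$ for $y\neq0$. By Lemma \ref{polarization}, $[Y\xrightarrow{u}T_{\log}]$ defines a log abelian variety. It has $\nu_w=nN_w$, so its image under $\Theta$ is $(0,V)$.
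\end{proof}

\begin{proof}[Proof of Theorem \ref{main0}]
Write $\Theta(A)=(B,V)$, and choose $A_1$ with $\Theta(A_1)\cong(0,V)$. Then $\Theta(A_1\times B)\cong\Theta(A)$, so $A$ is isogenous to $A_1\times B$. In any such decomposition the factors have images $(0,V)$ and $(B,0)$ up to isomorphism, which gives uniqueness.
\end{proof}

\subsection{Simple objects}
Simplicity is defined by injective maps of sheaves, so we have to compare it with simplicity in $\LAV_\Q$.

\begin{proposition}\label{simple}
Let $\Theta(A)=(B,V)$. Then $A$ is simple if and only if either $V=0$ and $B$ is a simple abelian variety, or $B=0$ and $V$ is an irreducible monodromy module. In the first case $A=B$.
\end{proposition}

\begin{proof}
If $V=0$, then $Y=X=0$, so $A=B$. In particular $\Theta(A)\neq0$ whenever $A\neq0$.

Suppose that $(B,V)$ has one of the two stated forms, and let $i\colon A'\to A$ be non-zero and injective. Then $i$ is a monomorphism in $\LAV_\Q$, so $\Theta(i)$ is a monomorphism with non-zero source. Its abelian component thus has finite kernel, and its linear component is injective, since its kernel is an object of $\Pos$. By the assumption on $(B,V)$, the map $\Theta(i)$ is an isomorphism. So $i$ is an injective isogeny, hence an isomorphism.

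Conversely, suppose that $A$ is simple, and choose $\lambda$ as in \eqref{pol}. We shall test injectivity on stalks at geometric points $\bar t$ of fs log schemes $U$ over $S$, using the following fact.
\begin{equation}\label{local}
\text{The map $M_{S,\bar s}\to M_{U,\bar t}$ is injective on $\kbar^\times$ and takes non-units to non-units.}
\end{equation}

Assume first that $B\neq0$. For $0\neq y\in Y$, the element $\langle y,\lambda y\rangle$ stays non-zero at every $\bar t$ by \eqref{local}, so $u(y)$ lies in no stalk of $G$. Hence $G\to A$ is injective. Let $C$ be a simple abelian subvariety of $j(B)\subset G$, with $j$ as in Lemma \ref{homs}. Then $C$ injects into $A$, so $A\cong C$.

Assume now that $B=0$, and let $V'\subset V$ be a non-zero submodule. Put
\[
X''=\{x\in X\mid\langle V',x\rangle=0\},\qquad Y'=\{y\in Y\cap V'\mid u(y,X'')=1\}.
\]
Since $\nu_w(V')=\nu_e(N_wV')\subset\nu_e(V')$ for all $w$, the group $X''$ is the annihilator of $\nu_e(V')$. So $X'=X/X''$ is the character lattice of a subtorus $T'\subset T$ of dimension $\dim V'$. The lattice $Y'$ has rank $\dim V'$ as well, because $u$ maps $(Y\cap V')\times X''$ into the torsion group $\kbar^\times$. Now $u$ restricts to a log 1-motive $[Y'\to T'_{\log}]$, for which the composite $Y'\xrightarrow{\lambda}X\to X'$ satisfies \eqref{pol}. By Lemma \ref{polarization}, we obtain a non-zero homomorphism $A'\to A$ of log abelian varieties.

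We claim that it is injective. It suffices to show that $u(Y)\cap T'_{\log}=u(Y')$ in every stalk. For this we find, for each $y\in Y\setminus Y'$, an $x\in X''$ such that $u(y,x)\neq1$ at every $\bar t$.
\begin{itemize}
\item If $y\in V'$, the definition of $Y'$ gives an $x\in X''$ with $u(y,x)\in\kbar^\times\setminus\{1\}$.
\item If $y\notin V'$, write $ny=v+z$, where $n>0$, $v\in V'$, and $0\neq z\in Y$ is orthogonal to $V'$ for \eqref{inner}. Then $x=\lambda z$ annihilates $\nu_e(V')$, so it lies in $X''$. We get $n\langle y,x\rangle=\langle z,\lambda z\rangle\in P\setminus\{0\}$, so $u(y,x)^n$ is a non-unit of $M_{S,\bar s}$.
\end{itemize}
In both cases \eqref{local} shows that $x$ is as required. As $A$ is simple, $A'\to A$ is an isomorphism, and therefore $V'=V$.
\end{proof}

\section{Isogeny classes over the standard log point}\label{sec standard}

Let $F_r$ be the $r$-th cyclotomic polynomial. On a finite-dimensional rational representation $V$ of $\Gamma$ the operator $\gamma$ has finite order, so
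\begin{equation}\label{cyclotomic}
V=\bigoplus_{r>0}\ker F_r(\gamma).
\end{equation}
The $r$-th summand is a vector space over $K_r=\Q[\theta]/(F_r)$. Hence the irreducible representations are the $K_r$, and $\gamma$ has characteristic polynomial $F_r$ on $K_r$.

\begin{proof}[Proof of Theorem \ref{main1}]
Here $W=\Q e$, so the operators $N_w$ are the scalars prescribed by $N_e=\id$, and every inner product satisfies the positivity condition. Thus $\Pos$ is the category of all finite-dimensional rational representations of $\Gamma$. By Theorem \ref{equivalence} and Proposition \ref{simple}, the simple isogeny classes are those of the simple abelian varieties, together with one class for each $r>0$, which has $B=0$ and $Y_\Q\cong K_r$. The former correspond to $\qW(1)$ by Theorem \ref{HT}. For the latter, the eigenvalues of $\gamma$ on $Y$ form the class $[\zeta_r]$, and $r\mapsto([\zeta_r],[q\zeta_r^{-1}])$ is a bijection onto $\qW(0,2)$.
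\end{proof}

\begin{remark}
The entry of weight 2 records the Frobenius of the torus. Indeed, for a prime $\ell\nmid q$, the map $\nu_e$ identifies $V\otimes\Q_\ell(1)$ with the rational Tate module $X^\vee\otimes\Q_\ell(1)$ of $T$. For $V=K_r$, the eigenvalues of $\gamma$ on it form the class $[q\zeta_r]=[q\zeta_r^{-1}]$.
\end{remark}

\section{Isogeny classes over log points of higher rank}\label{sec general}

Let $S=S_k$ and write $N_i=N_{e_i}$. A monodromy module is now a representation $V$ of $\Gamma$ with equivariant endomorphisms $N_1,\dots,N_k$ whose sum is $\id$. The $e_i$ generate the cone $W^+$, so $V$ is positive exactly when some inner product makes every $N_i$ self-adjoint and positive semi-definite.

\begin{lemma}\label{fields}
Let $E=\Q(\zeta,t_1,\dots,t_k)$ be a number field, where $\zeta$ is a root of unity and $\sum_it_i=1$. Let $\gamma$ and $N_i$ act on $E$ as multiplication by $\zeta$ and $t_i$. This monodromy module is positive if and only if every $t_i$ is totally non-negative.
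\end{lemma}

\begin{proof}
The eigenvalues of $N_i$ are the conjugates of $t_i$, so the condition is necessary. If it holds, then $E$ is totally real or CM, and the form
\[
(x,y)=\mathrm{Tr}_{E/\Q}(x\overline y)=\sum_{\tau\colon E\to\mathbb C}\tau(x)\overline{\tau(y)}
\]
is an inner product for which each $N_i$ is self-adjoint and positive semi-definite.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
We begin with (2). By Theorem \ref{equivalence}, we have to classify the positive monodromy modules with underlying representation $K_r^a$. On this space, equivariant maps are the same as $K_r$-linear maps, and $\Gamma$-stable subspaces are the same as $K_r$-subspaces. So a module structure is a tuple $(N_i)\in\mathrm{Mat}_a(K_r)^k$ with sum $1$, and isomorphism is conjugacy under $\GL_a(K_r)$.

If the module is positive, the Gram matrix $\Lambda$ of a suitable inner product shows that $(N_i)\in T_{r,k}^{(a)}$. Conversely, a matrix $\Lambda$ as in the definition of $T_{r,k}^{(a)}$ equals $\sum_iN_i^{\mathrm t}\Lambda$. It is thus symmetric, positive semi-definite and invertible, so it defines an inner product as required. This gives the bijection, and Proposition \ref{simple} gives the criterion for simplicity. The summands in \eqref{cyclotomic} are stable under the $N_i$, so an irreducible monodromy module has underlying representation $K_r^a$ for a unique pair $(r,a)$.

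For (1), take $a=1$. Then every module is irreducible, conjugation is trivial, and $T_{r,k}^{(1)}=T_{r,k}$ by Lemma \ref{fields}. By Proposition \ref{simple}, the only other classes on the left side of (1) are those of the simple abelian varieties, to which Theorem \ref{HT} applies.
\end{proof}

\begin{remark}
These are the bijections of \cite[\S6.3]{ZZ}: the matrices $X_i$ there represent the maps $\nu_{e_i}$, so that $N_i=(\sum_jX_j)^{-1}X_i$. The criterion for simplicity is printed there in terms of the $X_i$, and it has to be read with the normalization $\sum_iX_i=1$. For example, when $k=r=1$ the matrix $X_1=\left(\begin{smallmatrix}1&1\\1&2\end{smallmatrix}\right)$ has no rational eigenvector, but $N_1=\id$ and the log abelian variety is not simple.
\end{remark}

For $k=2$, the same argument describes all the simple classes without using matrices.

\begin{corollary}\label{rank two}
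The simple isogeny classes without abelian part over $S_2$ are in bijection with the $\Gal(\overline\Q/\Q)$-orbits of pairs $(\zeta,t)$, where $\zeta$ is a root of unity and $t$ is an algebraic number all of whose conjugates lie in $[0,1]$.
\end{corollary}

\begin{proof}
Since $N_2=\id-N_1$, a monodromy module is given by the two commuting operators $\gamma$ and $N_1$. The irreducible ones are therefore the number fields $\Q(\zeta,t)$, with $\gamma=\zeta$ a root of unity and $N_1=t$, one for each Galois orbit of such pairs. By Lemma \ref{fields}, positivity means that $t$ and $1-t$ are totally non-negative. Now apply Theorem \ref{equivalence} and Proposition \ref{simple}.
\end{proof}

\begin{thebibliography}{KKN08}

\bibitem[Bri17]{Brion}
M.~Brion, \emph{Commutative algebraic groups up to isogeny}, Doc. Math. \textbf{22} (2017), 679--725; arXiv:1602.00222.

\bibitem[Gro72]{SGA7}
A.~Grothendieck, \emph{Mod\`eles de N\'eron et monodromie}, Expos\'e IX in: Groupes de monodromie en g\'eom\'etrie alg\'ebrique (SGA 7 I), Lecture Notes in Math. \textbf{288}, Springer, 1972.

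\bibitem[Hon68]{Honda}
T.~Honda, \emph{Isogeny classes of abelian varieties over finite fields}, J. Math. Soc. Japan \textbf{20} (1968), 83--95.

\bibitem[KKN08]{KKN}
T.~Kajiwara, K.~Kato and C.~Nakayama, \emph{Logarithmic abelian varieties}, Nagoya Math. J. \textbf{189} (2008), 63--138.

\bibitem[Tat66]{Tate}
J.~Tate, \emph{Endomorphisms of abelian varieties over finite fields}, Invent. Math. \textbf{2} (1966), 134--144.

\bibitem[ZZ24]{ZZ}
X.~Zhang and H.~Zhao, \emph{Honda-Tate theory for log abelian varieties over finite fields}, arXiv:2404.16639 (2024).

\bibitem[Zha17]{Zhao}
H.~Zhao, \emph{Log abelian varieties over a log point}, Doc. Math. \textbf{22} (2017), 505--550.

\end{thebibliography}

\end{document}
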